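# The squeezing function of an annulus from Jensen's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng, Tang and Tsai proved that the squeezing function of the annulus $r<|z|<1$ equals $\max\{|z|,\,r/|z|\}$. We give a self-contained proof of about one page, using only a first course in complex analysis. The upper bound compares the means of $\log|f|$ over two circles. The lower bound comes from a telescoping product of Möbius maps.

## 1. Introduction

Fix $0<r<1$ and let $A=\{z\in\mathbb C: r<|z|<1\}$. Write $\mathbb D_a=\{|z|<a\}$ and $\mathbb D=\mathbb D_1$, and let $C_t$ be the positively oriented circle $|z|=t$. The *squeezing function* $S_A(p)$ of Deng, Guan and Zhang [3] is the supremum of all $a>0$ for which some injective holomorphic function $f$ on $A$ satisfies

$$
f(p)=0,\qquad \mathbb D_a\subset f(A)\subset\mathbb D. \tag{$*$}
$$

**Theorem** (Ng–Tang–Tsai [6, Theorem 1.1]). *For every $0<r<1$ and every $p\in A$,*

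$$
S_A(p)=\max\{|p|,\ r/|p|\}.
$$

### Previous proofs

We know of four proofs.

- **Ng, Tang and Tsai [6]** use a three-slit Komatu–Loewner equation, elliptic functions and kernel convergence.
- **Gumenyuk and Roth [4]** give a much simpler proof by potential theory, and also determine the extremal maps. They represent $\log|f^{-1}|$ as a difference of logarithmic potentials of measures on the two boundary components of $f(A)$. This uses the Dirichlet problem on $f(A)$, the Riesz representation theorem for subharmonic functions, and Gauss's theorem.
- **Solynin [9]** uses Jenkins's theorem on extremal partitions, together with a result on the location of the free boundary that is proved by polarization and extremal metrics.
- **Ökten [7]** applies the maximum principle, after reductions by the Riemann mapping theorem and normal families. His key input is the quoted theorem that the map onto a circularly slit disk maximizes the derivative at the base point [8, Theorem 3].

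The simplest of these are [4] and [7]. All four take the existence of the conformal map onto a circularly slit disk from the literature. The radius of its slit was computed by Reich and Warschawski [8, Lemma 3].

### What is new

Our contribution is the proof. Its main point is that the upper bound, which is the hard part of [6], follows directly from Jensen's formula on circles inside $A$ and the fact that a winding number is an integer.

The argument applies to every $f$ satisfying $(*)$, with no preliminary reduction of its image. It needs no extremal map, no comparison with a slit map, no boundary values, and no correspondence between boundary components. The closest earlier argument is that of [4]: their potential formula, evaluated at the origin, is a boundary form of identity (1) below. Working on interior circles removes the need for potential theory.

We also prove the lower bound from scratch, so no mapping theorem is used, not even Riemann's. The tools for the whole proof are the mean value property, the argument principle and the open mapping theorem.

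The ingredients are classical. Identity (1) is Jensen's formula for an annulus (see, for example, [5, Lemma 2]), and we include its derivation. The function in Section 3 is the classical slit map. It is Crowdy's prime-function expression, quoted in [6, Theorem 2.1], with the factors regrouped; see [2] for such products obtained by reflection. Checking univalence by the argument principle is the standard method for canonical maps [1, Chapter 6].

Sections 2 and 3 contain the complete proof. Section 4, which is not needed for the Theorem, recovers two known refinements. Since rotations preserve $A$, **we assume that $p$ is real, with $r<p<1$.**

## 2. The upper bound

Let $f$ be injective and holomorphic on $A$ and satisfy $(*)$. For $t\in(r,1)$ with $t\ne p$, put

$$
M(t)=\frac1{2\pi}\int_0^{2\pi}\log|f(te^{i\theta})|\,d\theta .
$$

Since $f$ is injective, $f(z)=(z-p)g(z)$ with $g$ holomorphic and zero-free on $A$. Differentiating under the integral sign gives

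$$
t\,\frac{d}{dt}\,\frac1{2\pi}\int_0^{2\pi}\log|g(te^{i\theta})|\,d\theta
=\operatorname{Re}\frac1{2\pi i}\int_{C_t}\frac{g'(z)}{g(z)}\,dz=k,
$$

where $k$, the winding number of $g(C_t)$ about $0$, is an integer independent of $t$. The mean of $\log|z-p|$ over $C_t$ is $\log\max\{t,p\}$, by the mean value property and the identity $|te^{i\theta}-p|=|pe^{i\theta}-t|$. Therefore

$$
M(s)-M(t)=\log\frac pt+k\log\frac st\qquad(r<s<p<t<1). \tag{1}
$$

Let $0<b<a$. Since $f^{-1}$ is continuous on $\mathbb D_a$, the set $f^{-1}(\overline{\mathbb D}_b)$ is a compact subset of $A$. Hence $b<|f|<1$ on $C_s$ and $C_t$ when $s$ is close to $r$ and $t$ is close to $1$. Both means then lie between $\log b$ and $0$, so

$$
|M(s)-M(t)|\le\log(1/b).
$$

Let $s\to r$ and $t\to1$ in (1), and then let $b\to a$. We obtain $|\log(pr^k)|\le\log(1/a)$, that is,

$$
a\le p\,r^k\le 1/a. \tag{2}
$$

If $k\ge0$, the first inequality gives $a\le p$. If $k\le-1$, the second gives $a\le r^{-k}/p\le r/p$. Thus $S_A(p)\le\max\{p,r/p\}$. ∎

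## 3. The lower bound

Define

$$
B(z)=\frac{p-z}{1-pz},\qquad
F(z)=F_p(z)=B(z)\prod_{n=1}^\infty\frac{B(r^{2n}z)}{B(r^{2n}/z)} .
$$

We show that $F$ is injective on $A$ and satisfies $(*)$ with $a=p$.

**Convergence.** The function $B$ has no zero or pole in $\mathbb D_p$. So $B=pe^{L}$ there, with $L$ holomorphic and $L(0)=0$. The annulus $U=\{r^2/p<|z|<1/p\}$ contains $\overline A$. For $z\in U$ and $n\ge1$, both $r^{2n}z$ and $r^{2n}/z$ lie in $\mathbb D_p$. Since $L(w)=O(|w|)$ near $0$, the series

$$
h(z)=\sum_{n=1}^\infty\bigl(L(r^{2n}z)-L(r^{2n}/z)\bigr)
$$

converges locally uniformly on $U$. Thus $F=Be^h$ is holomorphic on $U$, and $F(p)=0$.

**Modulus on the boundary.** Note that $|B(\bar w)|=|B(w)|$. On $C_1$ we have $|B|=1$ and $1/z=\bar z$, so every factor of $F$ has modulus $1$. On $C_r$ we have $r^{2n}/z=r^{2n-2}\bar z$, so the product of the moduli telescopes:

$$
|F(z)|=\lim_{N\to\infty}|B(z)|\prod_{n=1}^N\frac{|B(r^{2n}z)|}{|B(r^{2n-2}z)|}
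=\lim_{N\to\infty}|B(r^{2N}z)|=p .
$$

Hence the closed curve $F(C_1)$ lies on $C_1$, and the closed curve $F(C_r)$ lies on $C_p$.

**Counting preimages.** Because $F=Be^h$, these two curves have the same winding numbers about $0$ as $B(C_1)$ and $B(C_r)$, namely $1$ and $0$. The winding number of a closed curve lying on a circle is constant inside that circle and zero outside it. So for $|w|\ne p,1$, the argument principle gives

$$
\#\{z\in A:F(z)=w\}
=\operatorname{wind}(F(C_1),w)-\operatorname{wind}(F(C_r),w)
=\begin{cases}1,&|w|<1,\\ 0,&|w|>1.\end{cases}
$$

In particular $\mathbb D_p\subset F(A)\subset\overline{\mathbb D}$. Since $F$ is an open map, $F(A)\subset\mathbb D$.

Suppose two distinct points of $A$ had the same image. They would have disjoint neighbourhoods whose images share a nonempty open set. Some $w$ with $|w|\ne p,1$ would then have two preimages, contrary to the count. So $F$ is injective, and $S_A(p)\ge p$.

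Finally, $z\mapsto r/z$ is an automorphism of $A$ that sends $p$ to $r/p\in(r,1)$. Hence $z\mapsto F_{r/p}(r/z)$ is injective and satisfies $(*)$ with $a=r/p$. Thus $S_A(p)\ge\max\{p,r/p\}$, and the Theorem is proved. ∎

## 4. Two refinements

The first refinement is the statement for which [6] uses the Loewner equation.

**Corollary 1** ([6, Theorem 1.2]). *Let $E\subset\mathbb D$ be closed, with $|w|\ge y>0$ for all $w\in E$. Let $f$ map $A$ conformally onto $\mathbb D\setminus E$, with $|f(z)|\to1$ as $|z|\to1$. Then $|f^{-1}(0)|\ge y$.*

*Proof.* After a rotation, $p=f^{-1}(0)$ is positive, and $(*)$ holds with $a=y$. We have $M(s)\le0$, and $M(t)\to0$ as $t\to1$. So (1) gives $pr^k\le1$. Since $p>r$, this forces $k\ge0$, and (2) gives $y\le p$. ∎

The second is the description of the extremal maps, due to Gumenyuk and Roth [4, Theorem 2].

**Corollary 2.** *Let $f$ be injective and holomorphic on $A$ and satisfy $(*)$ with $a=\max\{p,r/p\}$. Then, for some constant $\lambda$ with $|\lambda|=1$, either $a=p$ and $f=\lambda F_p$, or $a=r/p$ and $f(z)=\lambda F_{r/p}(r/z)$.*

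*Proof.* We have

$$
f(r/z)=(z-r/p)\cdot(-p/z)\,g(r/z).
$$

So replacing $f(z)$ by $f(r/z)$ and $p$ by $r/p$ replaces $k$ by $-k-1$, and we may assume $k\ge0$. By (2), $p\le a\le pr^k$. Hence $k=0$ and $a=p$.

The quotient $f/F_p=-(1-pz)\,g\,e^{-h}$ is holomorphic and zero-free on $A$, with winding number $0$ along each $C_t$. Thus $u=\log|f/F_p|$ is harmonic, and by the differentiation in Section 2 its mean over $C_t$ is a constant $c$. The bounds on $|f|$ in Section 2 and the boundary values of $|F_p|$ give

$$
\limsup_{|z|\to1}u(z)\le0,\qquad \liminf_{|z|\to r}u(z)\ge0 .
$$

Hence $c=0$. The mean of $|u|$ over $C_t$ is therefore twice the mean of $u^+$, and also twice the mean of $u^-$. So it tends to $0$ both as $t\to1$ and as $t\to r$.

For $n\neq0$, the $n$-th Fourier coefficient of $\theta\mapsto u(te^{i\theta})$ has the form $\alpha_nt^n+\beta_nt^{-n}$, because $u$ is harmonic. It tends to $0$ as $t\to r$ and as $t\to1$, so $\alpha_n=\beta_n=0$. Thus $u\equiv0$, and $f/F_p$ is a constant of modulus $1$. ∎
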